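\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ep}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CC}{\mathcal{C}}

\newtheorem{thm}{Theorem}
\newtheorem{result}{Result}[section]
\newtheorem{lem}[result]{Lemma}
\newtheorem{prp}[result]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{que}{Question}

\title{Insertions, deletions and lists of a fixed size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A code is list-decodable if each received word could have come from only a few codewords. Guruswami, Haeupler and Shahrasbi found the fractions $\gamma$ of insertions and $\delta$ of deletions which large codes can withstand as the list size tends to infinity. This leaves the problem of what can be done with a given list size $L$.

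We solve this problem for binary codes: arbitrarily large codes exist when $(1+1/\lceil L/2\rceil)\gamma+2\delta<1$, and do not exist when the reverse strict inequality holds. Over every alphabet, we find the exact threshold for insertions, and show that coming within a factor $1-\ep$ of the limiting boundary takes lists of size $\Theta(1/\ep)$. For codes of positive rate facing insertions alone, we determine the list size up to a logarithmic factor.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $[n]$ stands for $\{1,\dots,n\}$ and $t_+$ for $\max\{t,0\}$. The length of a word $v$ is $|v|$, and its $t$-th letter is $v_t$. A \textit{factor} is a subsequence made of consecutive letters, and a \textit{run} is a maximal factor using just one letter.

\subsection{Recent work on insertions and deletions}

Call $w\in[q]^n$ \textit{$(\gamma,\delta)$-close} to a word $v$ if $v$ can be obtained from $w$ by at most $\delta n$ deletions and at most $\gamma n$ insertions. Equivalently, $w$ and $v$ have a common subsequence of length at least
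\begin{equation}\label{close}
\max\{(1-\delta)n,\ |v|-\gamma n\}.
\end{equation}
A code $\CC\subset[q]^n$ is \textit{$(\gamma,\delta,L)$-decodable} if no word $v$ has more than $L$ codewords close to it.

The analogous notion for substitution errors is well understood. Blinovsky \cite{blinovsky} found, for each $L$, the error fraction beyond which binary codes have bounded size (see also \cite{abp}). His formula shows that coming within $\ep$ of the limiting fraction $1/2$ takes lists of size $\Theta(1/\ep^2)$.

For insertions and deletions, the two ends of the range of $L$ have received the most attention. When $L=1$, the question is about longest common subsequences. Bukh and Ma \cite{bukhma} used periodic words with very different run lengths to give arbitrarily large codes in which two codewords have no common subsequence longer than $(1/q+o(1))n$, which is best possible. Codes of positive rate behave differently. Building on \cite{bg}, Bukh, Guruswami and H\aa stad \cite{bgh} constructed such binary codes correcting any deletion fraction below $\sqrt2-1$, while Guruswami, He and Li \cite{ghl} proved that they cannot approach $1/2$.

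At the other end, Guruswami, Haeupler and Shahrasbi \cite{ghs} settled the limit $L\to\infty$, extending the result of Guruswami and Wang \cite{gw} for deletions. For $0\le\delta<1-1/q$, put
\[\Gamma_q(\delta):=\frac2q\sum_{g\ge1}\big(q(1-\delta)-g\big)_+.\]
This is the piecewise linear function with corners $\Gamma_q(1-k/q)=k(k-1)/q$; for instance, $\Gamma_2(\delta)=1-2\delta$. They showed that $\gamma=\Gamma_q(\delta)$ is the boundary of what list decoding can achieve. The combinatorial heart of their work is that the words of Bukh and Ma come within a factor $1-\ep$ of this boundary with lists of size polynomial in $1/\ep$.

For intermediate $L$ there are Johnson-type bounds, due to Wachter-Zeh \cite{wz}, Hayashi and Yasunaga \cite{hy}, and Liu, Tjuawinata and Xing \cite{ltx}, which deduce list-decodability from the minimum distance. To our knowledge, neither the threshold for a given $L\ge2$ nor the optimal dependence of $L$ on $\ep$ had been determined.

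\subsection{Lists of a fixed size}

For $0\le \delta<1-1/q$, let $\gamma_{q,L}(\delta)$ be the supremum of those $\gamma\ge0$ for which there are $q$-ary $(\gamma,\delta,L)$-decodable codes with arbitrarily many codewords. (When $\delta\ge1-1/q$, keeping only a most frequent letter shows that such codes have bounded size.) In the binary case we have a complete answer.

\begin{thm}\label{binary}
For all $L\ge1$ and $0\le\delta<1/2$, we have
\[\gamma_{2,L}(\delta)=\frac{\lceil L/2\rceil}{\lceil L/2\rceil+1}\,(1-2\delta).\]
\end{thm}

This is the case $q=2$ of the following.

\begin{thm}\label{sandwich}
Let $q\ge2$, $L\ge1$ and $0\le\delta<1-1/q$. Set $k=\lceil q(1-\delta)\rceil$, $a=\lfloor (L+1)/k\rfloor$ and $b=\lceil L/\max\{k-1,2\}\rceil$. Then
\[\frac a{a+1}\,\Gamma_q(\delta)\le\gamma_{q,L}(\delta)\le\frac b{b+1}\,\Gamma_q(\delta).\]
\end{thm}
\noindent So the least $L$ with $\gamma_{q,L}(\delta)\ge(1-\ep)\Gamma_q(\delta)$ lies between $\max\{k-1,2\}(1/\ep-2)$ and $k/\ep$. Also $a=b$ when $k=2$, so the bounds agree for all $\delta\ge1-2/q$.

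We also get the exact value at each corner. Let $f$ be the decreasing piecewise linear function on $[0,\infty)$ which interpolates the values $f(m)=1/(m+1)$ at the integers. Define
\begin{equation}\label{sigma}
\sigma_k:=(L+1)f(L/k)=\frac{(L+1)(2Ak-L)}{kA(A+1)},\qquad\text{where }A=\lceil L/k\rceil.
\end{equation}

\begin{thm}\label{corners}
For $2\le k\le q$ and $L\ge1$, we have
\[\gamma_{q,L}(1-k/q)=\frac kq(\sigma_k-1).\]
In particular, the threshold for insertions alone is $\sigma_q-1$. This equals $(q-1)L/(L+q)$ when $q$ divides $L$.
\end{thm}

All of our upper bounds come from one statement about supersequences. Say that words in $[k]^n$ are \textit{$\eta$-similar} if, for each $t\le n$ and each letter, the numbers of copies of that letter in their prefixes of length $t$ differ by at most $\eta n$.

\begin{prp}\label{super}
Given $k,L\ge1$ and $\ep>0$, there are $\eta,C>0$ such that any $L+1$ words in $[k]^n$ which are $\eta$-similar have a common supersequence of length at most $(\sigma_k+\ep)n+C$.
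\end{prp}

The codes attaining our lower bounds have $\Theta(\log n)$ codewords. Define $\gamma^+_{q,L}(\delta)$ like $\gamma_{q,L}(\delta)$, but demanding $2^{cn}$ codewords for some $c>0$ and infinitely many $n$. Clearly $\gamma^+_{q,L}\le\gamma_{q,L}$, so our upper bounds apply to it. For insertions they are not far off.

\begin{thm}\label{rate}
Write $H_\ell=1+1/2+\dots+1/\ell$. For all $q\ge2$ and $L\ge1$, we have
\[\gamma^+_{q,L}(0)\ge q-1-\frac{q\big((q-1)H_{L+1}+q^2/4\big)}{2(L+1)}.\]
Moreover, $\gamma^+_{2,2}(0)=1/2$.
\end{thm}
\noindent Thus, at positive rate, the list size needed for a fraction $q-1-\ep$ of insertions is $\Omega_q(1/\ep)$ and $O_q(\ep^{-1}\log(1/\ep))$. We have not been able to close this logarithmic gap.

Our approach has parallels in Hunter's work on twins \cite{hunter}. To find long twins, he maintains a whole family of partial twins and extends them together, as any single one might get stuck. Our proof of Proposition~\ref{super} does something similar with partial supersequences. To avoid long twins, he expands the letters of a random string into runs of geometrically growing lengths, in the spirit of \cite{bg}. That is how we prove Theorem~\ref{rate}.

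\subsection{Organization}

Section~\ref{reductions} derives the upper bounds in Theorems~\ref{sandwich} and \ref{corners} from Proposition~\ref{super}, which is proved in Section~\ref{upper}. The lower bounds in these theorems are in Section~\ref{lower}. Section~\ref{positive} treats codes of positive rate (Theorem~\ref{rate}).

\section{Reductions}\label{reductions}

Write $\tau_k:=\frac kq(\sigma_k-1)$, and note that $\tau_1=0$.

\begin{lem}\label{sharing}
Let $2\le k\le q$, $\lambda\in(0,1]$ and $\delta=1-(k-1+\lambda)/q$. Then
\[\gamma_{q,L}(\delta)\le\lambda\tau_k+(1-\lambda)\tau_{k-1}.\]
\end{lem}
\begin{proof}
Fix $\ep>0$, and take $\eta$ small enough for Proposition~\ref{super} with both $k$ and $k-1$ letters. Let $\CC\subset[q]^n$ be a sufficiently large code, so that $n$ is large too. Put $n_1=\lceil\lambda n\rceil$ and $n_2=n-n_1$.

For each codeword $w$, choose a subsequence $w'$ of its first $n_1$ letters, of length $\lceil kn_1/q\rceil$, which uses only the $k$ letters most frequent there. Likewise choose a subsequence $w''$ of its last $n_2$ letters, of length $\lceil (k-1)n_2/q\rceil$, which uses only $k-1$ letters. Then $|w'|+|w''|\ge(1-\delta)n$.

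After rescaling and linear interpolation, the prefix counts of a letter form a $1$-Lipschitz function $[0,1]\to[0,1]$. Such functions are totally bounded in the uniform norm. By pigeonhole, we can therefore find $L+1$ codewords which make the same two choices of letters, and for which the words $w'$ are $\eta$-similar, as are the words $w''$. Concatenate the two supersequences given by Proposition~\ref{super}. The result is obtained from each of the $L+1$ codewords by at most $\delta n$ deletions and at most
\[(\sigma_k-1+\ep)|w'|+(\sigma_{k-1}-1+\ep)|w''|+O(1)\le\big(\lambda\tau_k+(1-\lambda)\tau_{k-1}+\ep\big)n+O(1)\]
insertions. As $\ep$ was arbitrary, the lemma follows.
\end{proof}

Taking $\lambda=1$ gives the upper bound in Theorem~\ref{corners}. For Theorem~\ref{sandwich}, let $j\ge2$ and $A=\lceil L/j\rceil$. The integers $L+1$ and $2Aj-L$ have sum $2Aj+1$, so their product is at most $Aj(Aj+1)$. By \eqref{sigma},
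\[\tau_j\le\frac A{A+1}\cdot\frac{j(j-1)}q.\]
If also $j\in\{k-1,k\}$, then $A\le b$. Since $\Gamma_q$ is linear between its corners, Lemma~\ref{sharing} now gives $\gamma_{q,L}(\delta)\le\frac b{b+1}\Gamma_q(\delta)$.

\section{Upper bound}\label{upper}

\subsection{Brief outline}

Suppose we wish to merge three binary words of length $n$, so that $\sigma_2=3/2$. At any moment, two of them have the same next letter. Writing down that letter advances both; this is the familiar majority merge (see \cite{jiangli}). If the three words finished together, we would use at most $3n/2$ letters. However, one word may be left far behind.

So we run many merges at once. Place one partial supersequence at each triple of prefixes whose next letters are not all equal. In the majority step, the $i$-th word advances exactly when the other two disagree. This condition does not involve the position in the $i$-th word. Hence, after a suitable interpolation, the family is in equilibrium: as much flows into each place as flows out. If the words have the same letter densities, then on average they all advance at the same speed.

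\subsection{Proof of Proposition~\ref{super}}

Set $\ell=L+1$, and let $w_1,\dots,w_\ell\in[k]^n$. For $s\in\{0,\dots,n\}^\ell$, let $U(s)$ be the length of a shortest common supersequence of their prefixes of lengths $s_1,\dots,s_\ell$. Then $U$ is non-decreasing. Also, advancing any set of words which have the same next letter increases $U$ by at most $1$.

For $t\in(0,1]$, write $x_i(t)$ for the letter of $w_i$ in position $\lceil nt\rceil$. We write $\one$ for the all-ones vector.

\begin{lem}\label{interpolate}
There is a function $u:[0,1]^\ell\to\mathbb R$, non-decreasing and $1$-Lipschitz in each variable, such that $u(s/n)=U(s)/n$ at the lattice points, and
\begin{equation}\label{bins}
\sum_{i:\,x_i(z_i)=c}\partial_iu(z)\le1
\end{equation}
for every letter $c$ and almost every $z$.
\end{lem}
\begin{proof}
We use a letter-by-letter version of the Lov\'asz extension. Let $\theta_1,\dots,\theta_k$ be independent and uniform in $(0,1)$. Consider a cell $s+[0,1]^\ell$, and let $c_i$ be the letter of $w_i$ in position $s_i+1$. Round a point $s+y$ of this cell by sending $y_i$ to $1$ if $y_i>\theta_{c_i}$, and to $0$ otherwise. Let $\hat U(s+y)$ be the expected value of $U$ at the rounded point. Integer coordinates are never changed, so the definitions agree on common faces.

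Increasing $y_i$ by $h$ changes the rounding with probability $h$, and then increases $U$ by $0$ or $1$. So $\hat U$ is non-decreasing and $1$-Lipschitz in each variable.

Now increase $y_i$ by $h$ for all $i\in S:=\{i:c_i=c\}$, staying within the cell. This has the same effect as drawing $\theta_c$ from $(-h,1-h)$. When $\theta_c\in(-h,0)$, all coordinates in $S$ are rounded up. When $\theta_c\in(1-h,1)$, they are all rounded down. With the other $\theta$'s fixed, the two resulting values of $U$ differ by at most $1$. Hence $\hat U$ increases by at most $h$, and we may take $u(z)=\hat U(nz)/n$.
\end{proof}

Fix a vector $m=(m_1,\dots,m_k)$ of non-negative integers with sum $L$. Given $\ell$ letters, let $\mathcal J_i$ be the event that each $c$ appears exactly $m_c$ times among the letters other than the $i$-th. Let $\mathcal K$ be the union of the $\mathcal J_i$. Write $J_i(z)$ and $K(z)$ for the indicators of these events for the letters $x_1(z_1),\dots,x_\ell(z_\ell)$.

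If $K(z)=1$, then exactly one letter $c$ appears $m_c+1$ times, and $J_i(z)=1$ precisely when $x_i(z_i)=c$. So \eqref{bins} gives
\begin{equation}\label{flow}
\sum_{i=1}^\ell J_i\,\partial_iu\le K\qquad\text{almost everywhere.}
\end{equation}
The point is that $J_i$ does not depend on $z_i$, which lets this inequality survive in a limit.

\begin{proof}[Proof of Proposition~\ref{super}]
Suppose the proposition fails for some $\ep$. For each positive integer $r$, take a counterexample with $\eta=1/r$ and $C=r$. Let $u^r,J_i^r,K^r$ be the functions above. The lengths of the words tend to infinity, and $u^r(\one)>\sigma_k+\ep$.

By the Arzel\`a--Ascoli theorem, we may pass to a subsequence along which $u^r$ converges uniformly to some $u$, and the rescaled prefix counts converge uniformly too. By similarity, the limiting counts are the same for all $\ell$ words. Their derivatives form a probability vector $p(t)=(p_1(t),\dots,p_k(t))$ for almost every $t$, and the indicator of $\{t:x_i(t)=c\}$ converges weak-$*$ to $p_c$.

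A product of such indicators in distinct variables converges weak-$*$ to the product of their limits. Thus $J_i^r\to\bar J_i$ and $K^r\to\bar K$ weak-$*$, where $\bar J_i(z)$ and $\bar K(z)$ are the probabilities of $\mathcal J_i$ and $\mathcal K$ for independent letters with laws $p(z_1),\dots,p(z_\ell)$.

Let $\varphi\ge0$ be smooth with compact support in $(0,1)^\ell$. As $J_i^r$ and $\bar J_i$ do not depend on $z_i$, we may integrate by parts to get
\[\int\varphi J_i^r\,\partial_iu^r=-\int u^rJ_i^r\,\partial_i\varphi\ \longrightarrow\ -\int u\bar J_i\,\partial_i\varphi=\int\varphi\bar J_i\,\partial_iu.\]
So by \eqref{flow}, for each of the finitely many $m$,
\begin{equation}\label{limitflow}
\sum_{i=1}^\ell\bar J_i\,\partial_iu\le\bar K\qquad\text{almost everywhere.}
\end{equation}

It remains to approach the diagonal. By Fubini's theorem, there is a sequence of vectors $y\to0$ such that, for each of them, $u$ is differentiable and all the inequalities \eqref{limitflow} hold at almost every point of the cube of the form $t\one+y$. Translation is continuous in $L^1$. So along a subsequence, $p(t+y_i)\to p(t)$ for all $i$ and almost every $t\in(0,1)$.

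Fix such a $t$, and write $p=p(t)$. At the points $t\one+y$ we have
\[\bar J_i\to\pi:=L!\prod_c\frac{p_c^{m_c}}{m_c!}\qquad\text{and}\qquad\bar K\to\pi\,\ell\sum_c\frac{p_c}{m_c+1}.\]
Suppose the support of $p$ has size $k'\le k$. Take $m$ to vanish off this support, and to have entries $\lfloor L/k'\rfloor$ or $\lceil L/k'\rceil$ on it. Then $\pi>0$. If these entries are arranged at random, then $\E\sum_cp_c/(m_c+1)=f(L/k')\le f(L/k)$. Hence some such $m$ has $\ell\sum_cp_c/(m_c+1)\le\sigma_k$. Since $0\le\partial_iu\le1$, inequality \eqref{limitflow} for this $m$ yields
\[\limsup_{y\to0}\ \sum_{i=1}^\ell\partial_iu(t\one+y)\le\sigma_k.\]
The sum is the derivative of $t\mapsto u(t\one+y)$, and is at most $\ell$. Integrating in $t$ and applying the reverse Fatou lemma, we find $u(\one)-u(0)\le\sigma_k$. But $u(0)=0$ and $u(\one)\ge\sigma_k+\ep$, a contradiction.
\end{proof}

\section{Some lower bounds}\label{lower}

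Our codewords are those of Bukh and Ma \cite{bukhma}. Let $Z_R$ be the infinite periodic word $1^R2^R\cdots q^R1^R2^R\cdots$. Any factor of $Z_R$ of length $n'$ has at most $n'/q+R$ copies of each letter. In this section and the next, implied constants depend only on $q$ and $L$.

\begin{defn}
A \textit{$(\Lambda,N)$-chain} is a sequence of at most $L+1$ words $W_0,W_1,\dots$, where $W_j$ is a possibly empty factor of $Z_{R_j}$ of length $n_j\le N$, and where $\Lambda\ge2$, $N\ge\Lambda R_0$ and $R_{j-1}\ge\Lambda R_j$ for $j\ge1$.
\end{defn}

Fix a chain and a word $v$. For each $j$, fix a common subsequence of $W_j$ and $v$, and let $P_j$ be the set of positions it occupies in $v$. Cut $v$ into consecutive, possibly empty intervals, one for each run of $W_j$, so that each run is matched only into its own interval. Let $x_j(t)$ be the letter of the run whose interval contains $t$. (If $W_j$ is empty, take $x_j$ constant.) Thus $x_j(t)=v_t$ for $t\in P_j$.

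The function $x_i$ changes value at most $2N/R_i$ times. So we may cut $v$ into $B_j$ intervals, on each of which $x_0,\dots,x_{j-1}$ are all constant, where
\begin{equation}\label{pieces}
R_jB_j\le R_j+\sum_{i<j}2NR_j/R_i=O(N/\Lambda).
\end{equation}

Put $\nu_j(t,c):=|\{i<j:x_i(t)=c\}|$. The next lemma says that $W_j$ oscillates too quickly to favour the letters on which the earlier words are waiting.

\begin{lem}\label{discount}
Let $d$ be a non-negative function on the non-negative integers, such that $\sum_{c=1}^qd(\nu_c)\le\kappa$ whenever $\nu_1+\dots+\nu_q=j$. Then
\[\sum_{t\in P_j}d(\nu_j(t,v_t))\le\kappa\big(n_j/q+O(N/\Lambda)\big).\]
\end{lem}
\begin{proof}
On each of the $B_j$ intervals, the vector $\nu_j(t,\cdot)$ is constant and has sum $j$. The letters of $W_j$ matched into this interval span a factor, of length $n'$ say, so they contribute at most $\kappa(n'/q+R_j)$. These factors are disjoint. Now sum, using \eqref{pieces}.
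\end{proof}

Given a real number $0<A\le L+1$, define
\[E_j:=\sum_{t\in P_j}\big(A-\nu_j(t,v_t)\big)_+.\]
For fixed $t$, the indices $j$ with $t\in P_j$ all have $x_j(t)=v_t$, so they have distinct values of $\nu_j(t,v_t)$. Consequently,
\begin{equation}\label{budget}
\sum_jE_j\le S(A)\,|v|,\qquad\text{where }S(A):=\sum_{\nu\ge0}(A-\nu)_+.
\end{equation}
Here $S(A)=A(A+1)/2$ for integer $A$, and $S(A)\le(A+1/2)^2/2$ in general.

\begin{lem}\label{prices}
We have
\begin{equation}\label{first}
E_j\ge A|P_j|-jn_j/q-O(N/\Lambda).
\end{equation}
If $A$ is an integer and $j=gA+h$ with integers $g\ge0$ and $0\le h<A$, then also
\begin{equation}\label{second}
E_j\ge(A-h)\big(|P_j|-gn_j/q\big)-O(N/\Lambda).
\end{equation}
\end{lem}
\begin{proof}
For \eqref{first}, use $(A-\nu)_+\ge A-\nu$ and Lemma~\ref{discount} with $d(\nu)=\nu$.

For \eqref{second}, take $d(\nu)=\min\{(\nu-h)_+,A-h\}$, so that $(A-\nu)_+\ge A-h-d(\nu)$. We must check that $\kappa=g(A-h)$ is allowed. Suppose $\sum_c\nu_c=j$. If at most $g$ of the $\nu_c$ exceed $h$, then $\sum_cd(\nu_c)\le g(A-h)$ because $d\le A-h$. Otherwise, $\sum_cd(\nu_c)\le j-(g+1)h=g(A-h)$.
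\end{proof}

Combining \eqref{budget} with \eqref{first} is essentially the double count behind the Johnson-type bounds \cite{wz,hy,ltx}. It suffices at the corners. Between them, we need \eqref{second}.

\begin{proof}[Proof of the lower bounds in Theorems~\ref{sandwich} and \ref{corners}]
Fix a large integer $\Lambda$. Let $\CC$ consist of the prefixes of length $n$ of the words $Z_R$, where $R\le n/\Lambda$ is a power of $\Lambda$. Then $|\CC|\to\infty$ with $n$.

Suppose $L+1$ codewords are $(\gamma,\delta)$-close to $v$. They form a $(\Lambda,n)$-chain with every $n_j=n$. Write the quantity \eqref{close} as $xn/q$. We may take $|P_j|\ge xn/q$ for all $j$, and we have
\begin{equation}\label{xbounds}
x\ge q(1-\delta),\qquad q\gamma\ge q|v|/n-x.
\end{equation}
It suffices to show that $\gamma$ is at least the claimed bound minus $O(1/\Lambda)$.

For Theorem~\ref{corners}, take $A=\lceil L/k\rceil$. Summing \eqref{first} over $0\le j\le L$ and using \eqref{budget} and \eqref{xbounds}, we get
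\[q\gamma\ge\frac{(L+1)(2Ax-L)}{A(A+1)}-x-O(1/\Lambda).\]
The main term is increasing in $x$, since $A\le L$. As $x\ge k$, it is at least $k(\sigma_k-1)$, as required.

For Theorem~\ref{sandwich}, we may assume $a\ge1$. Take $A=a$, and keep only the first $ka\le L+1$ words of the chain. Let $j=ga+h$, with $0\le g<k$ and $0\le h<a$. We claim that
\[qE_j/n\ge(a-h)(x-g)_++h(x-g-1)_+-O(1/\Lambda).\]
This is trivial for $x\le g$, follows from \eqref{second} for $g\le x\le g+1$, and follows from \eqref{first} for $x\ge g+1$. Summing over $h$ and $g$, and using \eqref{budget},
\[\frac{a(a+1)}2\cdot\frac{q|v|}n\ge\frac{a(a+1)}2\sum_{g=0}^{k-1}(x-g)_++\frac{a(a-1)}2\sum_{g=1}^{k}(x-g)_+-O(1/\Lambda).\]
Discarding the term $g=k$ and applying \eqref{xbounds}, we obtain
\[q\gamma\ge\frac{2a}{a+1}\sum_{g=1}^{k-1}\big(q(1-\delta)-g\big)_+-O(1/\Lambda).\]
Since $q(1-\delta)\le k$, the last sum equals $q\Gamma_q(\delta)/2$. This completes the proof.
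\end{proof}

\section{Doing almost as well with positive rate}\label{positive}

We now allow each codeword to change its run length from block to block. Different codewords may then advance through $v$ at different speeds, so we need an inequality which weights all the words of a chain equally. Again write $\ell=L+1$. Put
\[G:=\frac{2\ell+(q-1)H_\ell+q^2/4}{2q},\]
except that we put $G:=2$ when $q=L=2$.

\begin{lem}\label{equal}
If the $\ell$ words of a $(\Lambda,N)$-chain are all subsequences of $v$, then their total length is at most $G|v|+O(N/\Lambda)$.
\end{lem}
\begin{proof}
We keep the notation of Section~\ref{lower}, now with $|P_j|=n_j$.

First suppose $q=L=2$. Consider one of the $B_2$ intervals $I$ on which $x_0$ and $x_1$ are constant. If $x_0\ne x_1$ there, then $W_0$ and $W_1$ together place at most $|I|$ letters in $I$, and $W_2$ places at most $|I|$. If $x_0=x_1$, let $y$ count the copies of this letter in $I$. Each of $W_0,W_1$ places at most $y$ letters in $I$. The two letter counts in a factor of $W_2$ differ by at most $R_2$, so $W_2$ places at most $2(|I|-y)+R_2$. Either way the total is at most $2|I|+R_2$, and we finish using \eqref{pieces}.

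In general, let $n_{(r)}=n_{\ell-r}$ be the length of the $r$-th word from the end, and let $T_m=\sum_{r=1}^mr\,n_{(r)}$. The last $m$ words form a chain. Applying \eqref{budget} and \eqref{first} to it with $A=m/q$ gives
\[T_m\le\frac{(m+q/2)^2}{2q}|v|+O(N/\Lambda).\]
By partial summation, $\sum_rn_{(r)}=\sum_{m=1}^\ell\lambda_mT_m$, where $\lambda_m=1/(m(m+1))$ for $m<\ell$ and $\lambda_\ell=1/\ell$. These weights satisfy
\[\sum_m\lambda_m=1,\qquad\sum_m\lambda_mm=H_\ell,\qquad\sum_m\lambda_mm(m+1)=2\ell.\]
As $(m+q/2)^2=m(m+1)+(q-1)m+q^2/4$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rate}]
Fix a small $\eta>0$, a large integer $\Lambda$, and an integer $K\ge\max\{\ell,8^{1/\eta}\}$. A uniformly random word in $[K]^m$ has a common subsequence of length at least $\eta m$ with a given word of $[K]^m$ with probability at most $4^mK^{-\eta m}\le2^{-m}$. So we can greedily choose $2^m$ words in $[K]^m$, no two of which have a common subsequence that long.

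Let $N=\Lambda^{K+1}$. In each chosen word, replace every letter $i$ by a \textit{block of type $i$}, namely the prefix of $Z_{\Lambda^i}$ of length $N$. This gives a code of length $n=mN$ with $2^{n/N}$ codewords, and $N$ does not depend on $m$.

Suppose $\ell$ codewords are subsequences of a word $v$ with $|v|\le(1+\gamma)n$. For each of them, cut $v$ into $m$ consecutive intervals, each containing the image of one block. Say that two blocks from different codewords \textit{clash} if they have the same type and their intervals intersect.

Given two of the codewords, take a maximal collection of disjoint clashing pairs of their blocks. These pairs are ordered in the same way in both codewords. So they give a common subsequence of the two underlying words in $[K]^m$, and there are fewer than $\eta m$ of them. Discard the blocks in these pairs, and do the same for every two codewords. We have discarded at most $\ell^2\eta m$ blocks, and by maximality no two surviving blocks clash.

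The common refinement of our $\ell$ partitions of $v$ has at most $\ell m$ pieces. The letters which surviving blocks place in a given piece form at most $\ell$ factors, of blocks of distinct types. After adding empty factors of unused types, these form a $(\Lambda,N)$-chain with $\ell$ words. Summing Lemma~\ref{equal} over the pieces,
\[\ell n-\ell^2\eta n\le G|v|+O(n/\Lambda).\]
Thus $1+\gamma\ge\ell/G-O(\eta+1/\Lambda)$, and it follows that $\gamma^+_{q,L}(0)\ge\ell/G-1$.

When $q=L=2$ this bound is $1/2$, which is sharp by Theorem~\ref{binary} (and exceeds the general bound claimed). In all other cases, the stated estimate follows from $1/(1+y)\ge1-y$.
\end{proof}

\section{Conclusion}

We close with the cases that our arguments do not reach. For $q\ge3$, Theorem~\ref{corners} gives the threshold at each corner, and Lemma~\ref{sharing} bounds it by the chords between corners. We have shown the chord to be exact on the edge $\delta\ge1-2/q$.

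\begin{que}
What is $\gamma_{q,L}(\delta)$ on the other edges?
\end{que}

The logarithm in Theorem~\ref{rate} enters through Lemma~\ref{equal}, where for each $m$ the $m$ most rapidly oscillating words contribute about $1/m$. We suspect that this loss is real.

\begin{que}
Is $q-1-\gamma^+_{q,L}(0)=\Theta_q(\log L/L)$ as $L\to\infty$?
\end{que}

Finally, Lemma~\ref{equal} makes no allowance for deletions, and we do not know whether a mixture of the two kinds of error forces polynomially longer lists at positive rate.

\begin{que}
For fixed $0<\delta<1/2$, is $1-2\delta-\gamma^+_{2,L}(\delta)=L^{-1+o(1)}$?
\end{que}

\end{document}
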